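\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of a generalized maximum principle]
{A short proof of the generalized maximum principle for
$\log$-modulated fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Li proved that smooth solutions of
$\partial_t\theta+v\cdot\nabla\theta+\nu\A\theta=0$ on $\R^d$, where
$\A=|\nabla|^\gamma\log^{-\beta}(\lambda+|\nabla|)$, $\nu\ge0$,
$0\le\gamma\le2$, $\beta\ge0$ and $\lambda>1$, satisfy
$\|\theta(t)\|_p\le e^{Ct}\|\theta_0\|_p$. This holds for $p=\infty$ with a
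general drift, and for $1\le p\le\infty$ with a divergence-free drift. We give
a short proof in the full range of parameters. One application of the residue
theorem expresses $\A$ through resolvents of the Laplacian, with an explicit
weight whose negative part is integrable. The estimate then follows, for all
$p$ at once, because these resolvents are contractions. The constant is
explicit and does not depend on $d$ or $p$, and it vanishes when
$\beta\le\gamma\max\{1,\log\lambda\}$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a priori bounds for the linear problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\theta+v\cdot\nabla\theta+\nu\A\theta=0,
 \quad (t,x)\in(0,\infty)\times\R^d,\\
\theta(0,x)=\theta_0(x).
\end{cases}
\end{equation}
Here $\theta$ is real valued, the drift $v=v(t,x)$ is prescribed, $\nu\ge0$,
and
\[
\widehat{\A f}(\xi)=m(|\xi|)\hat f(\xi),\qquad
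m(r)=\frac{r^\gamma}{\log^\beta(\lambda+r)},
\]
with $0\le\gamma\le2$, $\beta\ge0$ and $\lambda>1$. We also treat the companion
operator $\A_1=|\nabla|^\gamma\log^{-\beta}(\lambda-\Delta)$.

In applications to active scalars the drift depends on $\theta$, so one wants
bounds on $\|\theta(t)\|_p$ in which $v$ does not appear. For $\beta=0$ and
divergence-free $v$, C\'ordoba and C\'ordoba \cite{CC} showed that these norms
do not increase. Using Askey's criterion, Hmidi extended this to certain
$\beta>0$.

\begin{thm}[Hmidi {\cite[Theorem 1.1]{H}}]\label{thmH}
Suppose that $d\in\{2,3\}$, $0<\gamma\le1$, $\beta\ge0$,
$\lambda\ge e^{(3+2\beta)/\gamma}$ and $\nabla\cdot v=0$. Then
$\|\theta(t)\|_p\le\|\theta_0\|_p$ for smooth solutions of \eqref{eq} and all
$1\le p\le\infty$.
\end{thm}

Dong and Li \cite{DL} reached all $d,\gamma,\beta,\lambda$ by allowing a factor
$e^{Ct}$. They write $\A$ as an integral of fractional Laplacians plus a
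remainder, and show that the remainder is bounded on $L^1$. For $\gamma>1$
their integral contains negative terms. That range requires a second
decomposition, with binomial series and Littlewood--Paley estimates, and two
lemmas on differences of fractional Laplacians, one for $L^\infty$ and one for
$L^p$. A different approach is to estimate the singular kernel of $\A$ and show
that it is positive near the origin; see \cite[Lemmas 5.1 and 5.2]{DKSV}, and
\cite{MX,XY} for its use when $0<\gamma\le1$.

Our purpose is to prove the two main theorems of \cite{DL} without any of these
steps. We obtain them with the constant $C=\nu C_0$, where
\[
C_0=\begin{cases}
0,&\text{if }\beta\le\gamma\max\{1,\log\lambda\},\\[2pt]
\dfrac{2e^\beta(\beta+\log\lambda)}{\log^{1+\beta}\lambda},&\text{otherwise}.
\end{cases}
\]
The meaning of ``smooth solution'' is fixed at the end of this section.

\begin{thm}[$L^\infty$ estimate]\label{thm1}
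Let $d\ge1$, $\nu\ge0$, $0\le\gamma\le2$, $\beta\ge0$ and $\lambda>1$, and let
$v$ be arbitrary. If $\theta$ is a smooth solution of \eqref{eq} and, for each
$t\ge0$, $\theta(t,x)\to0$ as $|x|\to\infty$, then
\[
\|\theta(t)\|_\infty\le e^{\nu C_0t}\|\theta_0\|_\infty,\qquad t\ge0.
\]
\end{thm}

\begin{thm}[$L^p$ estimate]\label{thm2}
Let the parameters be as in Theorem \ref{thm1}, let $1\le p\le\infty$, and
suppose that $\nabla\cdot v=0$. If $\theta$ is a smooth solution of \eqref{eq},
then
\[
\|\theta(t)\|_p\le e^{\nu C_0t}\|\theta_0\|_p,\qquad t\ge0.
\]
\end{thm}

\begin{rem}
As in \cite{DL}, both estimates also hold on the torus and, with another
constant, for $\A_1$. The case $C_0=0$ contains Theorem \ref{thmH} and extends
it to every dimension and to $1<\gamma\le2$. Hmidi anticipated the extension to
$1<\gamma<2$ in \cite{H}. Dong and Li asked whether $C=0$ is admissible in
general. Section \ref{sec5} shows that it is not.
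\end{rem}

The idea is to build $\A$ from the bounded operators $I-R_s$, where
$R_s=s^2(s^2-\Delta)^{-1}$, instead of from fractional Laplacians. Each $R_s$
is an average. Hence $I-R_s$ has the good sign when its weight is positive, and
costs at most $2$ in norm when its weight is negative. The weight is read off
from the values of $m$ on the imaginary axis, and all that has to be checked is
the sign of a sine.

The tools are classical. Formula \eqref{rep} below is a Stieltjes
representation. For $\beta=0$ it gives Balakrishnan's formula for fractional
powers \cite{B}. For a nonnegative weight it says that $z\mapsto m(\sqrt z)$ is
a complete Bernstein function \cite[Chapter 6]{SSV}, and related symbols with
logarithmic factors are standard examples in that theory \cite{KSV}. The point
here is to let the weight change sign. Testing against a norming functional
goes back to Lumer and Phillips \cite{LP}, and the argument in the time
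variable is the one used for $p=\infty$ in \cite{DL}. No result from these
works is needed in the proofs.

Section \ref{sec2} contains the decomposition, and Section \ref{sec3} deduces
Theorems \ref{thm1} and \ref{thm2} from it. The last two sections are
complements, on $\A_1$ and on the need for the exponential factor.

\subsubsection*{Notations and conventions}
\begin{itemize}
\item Complex powers and logarithms are principal values, $w^0=1$, and
$a_-=\max\{-a,0\}$.
\item $X_p$ denotes real $L^p(\R^d)$ if $p<\infty$, and $X_\infty$ denotes the
bounded uniformly continuous real functions. A \emph{norming functional} for
$f\in X_p$ is an $\ell\in X_p^*$ with $\|\ell\|\le1$ and $\ell(f)=\|f\|_p$.
\item The qualitative assumptions behind the word ``smooth'' are implicit in
\cite{DL}. In an estimate of the $L^p$ norm we mean a classical solution, $C^2$
in $x$, with $\theta\in C([0,\infty);X_p)$ and $\Delta\theta(t)\in X_p$ for
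$t>0$.\footnote{Some uniformity in time is necessary. Take $\nu=0$, $d=1$ and
$\varphi,\psi\in C_c^\infty$ with $\psi=1$ on the support of $\varphi$. Then
$\theta=\varphi(x-1/t)$ and $v=-t^{-2}\psi(x-1/t)$, extended by zero to $t=0$,
are $C^\infty$ and solve \eqref{eq} with $\theta_0=0$.}
In Theorem \ref{thm2}, where one differentiates under the integral and
integrates by parts, we also understand that $t\mapsto\theta(t)$ is
differentiable in $X_p$ for $t>0$, and that each $v(t,\cdot)$ is $C^1$ and
grows at most linearly.
\end{itemize}

\section{The resolvent decomposition}\label{sec2}

If $\re w\ge0$, then $\re\log(\lambda+w)\ge\log\lambda>0$. Thus
$m(w)=w^\gamma/\log^\beta(\lambda+w)$ is holomorphic in the right half-plane
and continuous on its closure. Moreover $m(\bar w)=\overline{m(w)}$ and
$m(0)\ge0$. Define the weight
\[
\rho(s)=\frac{2}{\pi s}\,\im m(is),\qquad s>0.
\]

\begin{lem}[Sign of the weight]\label{lem1}
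We have $2\int_0^\infty\rho_-(s)\,ds\le C_0$.
\end{lem}

\begin{proof}
Put $q=|\lambda+is|$ and $\alpha=\arctan(s/\lambda)$, so that
$\log(\lambda+is)=\log q+i\alpha$. Let $\phi\in(0,\pi/2)$ be the argument of
this number. Then
\begin{equation}\label{rho}
\rho(s)=\frac{2s^{\gamma-1}}{\pi|\log(\lambda+is)|^\beta}
\sin\Bigl(\frac{\pi\gamma}2-\beta\phi\Bigr).
\end{equation}
Since $\alpha\le\frac\pi2\sin\alpha=\frac{\pi s}{2q}$, we have
\[
\phi\le\tan\phi\le\frac{\pi s}{2q\log q}\le\frac{\pi}{2\log q}.
\]

Suppose that $\rho(s)<0$. The angle in \eqref{rho} is at most $\pi$, so it must
be negative, that is, $\beta\phi>\pi\gamma/2$. This forces $\beta>\gamma$ and
$\beta>\gamma\log q\ge\gamma\log\lambda$. In particular $\rho\ge0$ everywhere
when $C_0=0$. It also gives $s^\gamma\le q^\gamma\le e^\beta$. As the sine is
at least $-\beta\phi$, we conclude that
\[
\rho_-(s)\le\frac{\beta e^\beta}{q\log^{1+\beta}q}.
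\]
Now use $q\ge\lambda$ on $(0,\lambda)$ and $q\ge s$ on $(\lambda,\infty)$, and
integrate.
\end{proof}

\begin{lem}[Decomposition of the symbol]\label{lem2}
If $(\gamma,\beta)\ne(2,0)$, then for every $r\ge0$
\begin{equation}\label{rep}
m(r)=m(0)+\int_0^\infty\frac{r^2}{r^2+s^2}\,\rho(s)\,ds,
\end{equation}
and the integral converges absolutely.
\end{lem}

\begin{proof}
We may assume that $r>0$. Integrate
\[
g(w)=\frac{r^2}{w^2-r^2}\cdot\frac{m(w)-m(0)}{w}
\]
counterclockwise around $\{\re w>0,\ \varepsilon<|w|<N\}$, where
$\varepsilon<r<N$. The only pole is $w=r$, so the result is
$\pi i\,(m(r)-m(0))$. The small arc contributes $o(1)$ as $\varepsilon\to0$,
because $m$ is continuous at $0$. The large arc contributes
$O(N^{\gamma-2}\log^{-\beta}N+N^{-2})=o(1)$ as $N\to\infty$. The two segments
of the imaginary axis contribute
\[
\int_\varepsilon^N\frac{r^2}{r^2+s^2}\cdot\frac{m(is)-m(-is)}{s}\,ds
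=\pi i\int_\varepsilon^N\frac{r^2}{r^2+s^2}\,\rho(s)\,ds.
\]
This proves \eqref{rep} as an improper integral. The convergence is absolute
because $\rho_-$ is integrable.
\end{proof}

To pass from symbols to operators, set
\[
R_s=s^2(s^2-\Delta)^{-1}=\int_0^\infty e^{-\tau}e^{\tau s^{-2}\Delta}\,d\tau .
\]
As an average of heat operators, $R_s$ is convolution with an even probability
density, and hence a contraction on $X_p$. For $f\in X_p$, the function $R_sf$
depends continuously on $s$ in $X_p$ and tends to $f$ as $s\to\infty$. The
operator $I-R_s=-s^{-2}R_s\Delta$ has symbol $|\xi|^2/(|\xi|^2+s^2)$.

\begin{cor}[Decomposition of $\A$]\label{cor1}
If $(\gamma,\beta)\ne(2,0)$ and $f,\Delta f\in X_p$, then
\begin{equation}\label{dec}
\A f=m(0)f+\int_0^\infty(f-R_sf)\,\rho(s)\,ds,
\end{equation}
and the integral converges absolutely in $X_p$.
\end{cor}

\begin{proof}
We have $\|f-R_sf\|_p\le\min\{2\|f\|_p,\,s^{-2}\|\Delta f\|_p\}$, and
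$|\rho(s)|/(1+s^2)$ is integrable by Lemma \ref{lem2} with $r=1$. This gives
the convergence. For a Schwartz function $\varphi$, \eqref{dec} is \eqref{rep}
on the Fourier side, and it shows that $\A\varphi\in L^1\cap L^\infty$. For
general $f$, $\A f$ is the distribution $\varphi\mapsto\int f\,\A\varphi$, so
\eqref{dec} follows from Fubini's theorem and the symmetry of $R_s$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{sec3}

\begin{lem}\label{lem3}
Let $1\le p\le\infty$ and $f,\Delta f\in X_p$. Every norming functional $\ell$
for $f$ satisfies $\ell(\A f)\ge-C_0\|f\|_p$.
\end{lem}

\begin{proof}
Since $|\ell(R_sf)|\le\|f\|_p=\ell(f)$, we have
\[
0\le\ell(f-R_sf)\le2\|f\|_p.
\]
Apply $\ell$ to \eqref{dec}, discard the nonnegative terms, and use Lemma
\ref{lem1}. In the remaining case $(\gamma,\beta)=(2,0)$ we have
$\A f=-\Delta f=\lim_{s\to\infty}s^2(f-R_sf)$ in $X_p$, so $\ell(\A f)\ge0$.
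\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix $T>0$ and $K>\nu C_0$. It suffices to show that the continuous function
$e^{-Kt}\|\theta(t)\|_p$ attains its maximum over $[0,T]$ at $t=0$, and then to
let $K\downarrow\nu C_0$. Suppose it does not. Then the maximum is positive and
is attained at some $t_0>0$. Write $f=\theta(t_0)$ and $u=v(t_0)$.

We choose below a norming functional $\ell$ for $f$ with
$\ell(u\cdot\nabla f)=0$. Granting this, put $h(t)=e^{-Kt}\ell(\theta(t))$. For
$t\le t_0$ we have $h(t)\le e^{-Kt}\|\theta(t)\|_p\le h(t_0)$, so
$h'(t_0)\ge0$. But \eqref{eq} and Lemma \ref{lem3} give
\[
e^{Kt_0}h'(t_0)=-K\|f\|_p-\nu\,\ell(\A f)\le(\nu C_0-K)\|f\|_p<0,
\]
a contradiction. It remains to choose $\ell$.

\smallskip
\emph{Theorem \ref{thm1}.} By the decay assumption, $|f|$ attains its maximum
at a point $x_0$, and $\nabla f(x_0)=0$. Take $\ell(g)=\sgn(f(x_0))\,g(x_0)$.
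The computation of $h'(t_0)$ then uses \eqref{eq} only at the point
$(t_0,x_0)$.

\smallskip
\emph{Theorem \ref{thm2}, $p<\infty$.} Take
$\ell(g)=\|f\|_p^{1-p}\int g\,|f|^{p-1}\sgn f\,dx$. By \eqref{eq} we have
$u\cdot\nabla f\in L^p$, and $\ell(u\cdot\nabla f)$ is a multiple of
$\int u\cdot\nabla|f|^p\,dx$. This integral vanishes because
$\nabla\cdot u=0$. Indeed, if $\chi\in C_c^\infty$ equals $1$ on the unit ball,
then as $N\to\infty$
\[
\int\chi(x/N)\,u\cdot\nabla|f|^p\,dx
=-\frac1N\int|f|^p\,u\cdot(\nabla\chi)(x/N)\,dx
=O\Bigl(\int_{|x|>N}|f|^p\,dx\Bigr)\to0.
\]

\smallskip
\emph{Theorem \ref{thm2}, $p=\infty$.} If $f$ decays, the first choice applies.
In general, after changing the sign of $\theta$ if necessary,
$\sup f=\|f\|_\infty$. Let $x_n$ maximize $f(x)-\frac1n\log(1+|x|^2)$. Then
$f(x_n)\to\|f\|_\infty$ and $|\nabla f(x_n)|=2|x_n|/(n(1+|x_n|^2))$, so
$(u\cdot\nabla f)(x_n)\to0$. Take $\ell(g)$ to be a Banach limit of the
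sequence $g(x_n)$.
\end{proof}

\begin{rem}
On the torus the proof is the same, with Fourier series in Corollary
\ref{cor1}, and neither decay nor a cutoff is needed.
\end{rem}

\begin{rem}
In Theorem \ref{thm1} the global condition on $\Delta\theta$ can be dropped.
The kernel of $R_s$ is even and has second moment $2d/s^2$. So for any bounded
$C^2$ function $f$, Taylor's formula gives $f-R_sf=O(s^{-2})$ locally uniformly
in $x$. Hence \eqref{dec} holds pointwise, which is all that is used when
$\ell$ is a signed point evaluation. If $\A=-\Delta$, use the second derivative
test instead.
\end{rem}

\section{The main theorems for the operator $\A_1$}\label{sec4}

Only the contour has to change. Since $\A_1=\A$ for $\beta=0$, assume that
$\beta>0$. The symbol $m_1(w)=w^\gamma/\log^\beta(\lambda+w^2)$ is holomorphic
for $\re w>0$, since there neither $\lambda+w^2$ nor its logarithm lies in
$(-\infty,0]$. It extends continuously to $0$ and to the points $is$ with
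$|s|\ge S:=2\sqrt\lambda$.

Let $\Gamma$ go from $0$ to $Se^{i\pi/3}$ along a segment, and then to $iS$
along the circle $|w|=S$. Repeat the proof of Lemma \ref{lem2} with $[-iS,iS]$
replaced by $\Gamma$ and its mirror image in the real axis. The result is
\[
m_1(r)=m_1(0)+P(r)+\int_S^\infty\frac{r^2}{r^2+s^2}\,\rho_1(s)\,ds,
\]
where $\rho_1(s)=\frac2{\pi s}\im m_1(is)$ and
\[
P(r)=\frac2\pi\,\im\int_\Gamma\frac{r^2}{r^2-w^2}\cdot
\frac{m_1(w)-m_1(0)}{w}\,dw .
\]

The weight $\rho_1$ is given by \eqref{rho} with $\log(\lambda+is)$ replaced by
$\log(s^2-\lambda)+i\pi$. As $s^2-\lambda\ge s$ for $s\ge S$, the argument of
this number is at most $\pi/\log s$. Exactly as in Lemma \ref{lem1},
$\rho_1(s)<0$ forces $s^\gamma\le e^{2\beta}$, and
\[
(\rho_1)_-(s)\le\frac{2\beta e^{2\beta}}{s\log^{1+\beta}s},
\]
which is integrable on $(S,\infty)$.

For $w\in\Gamma\setminus\{0\}$ the number $a=-w^2$ satisfies $\re a\ge|a|/2$.
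Therefore
\[
\frac{|\xi|^2}{|\xi|^2-w^2}=1-\int_0^\infty ae^{-a\tau}e^{-\tau|\xi|^2}\,d\tau
\]
is the Fourier transform of an even measure of total variation at most $3$.
Also $m_1(w)-m_1(0)$ vanishes like a positive power of $|w|$ at $0$. It follows
that $P(|\nabla|)$ has norm at most
\[
M=\frac6\pi\int_\Gamma|m_1(w)-m_1(0)|\,\frac{|dw|}{|w|}<\infty
\]
on every $X_p$. Thus Lemma \ref{lem3} holds for $\A_1$ with
$M+2\int_S^\infty(\rho_1)_-\,ds$ in place of $C_0$, and so do both theorems.

\section{The exponential factor cannot always be removed}\label{sec5}

Let $0<\gamma<\beta$, $\nu>0$ and $v=0$. Put $r=\lambda-1$ and
\[
F(y)=16-|1+e^{iry}-2e^{-iy}|^2=10-2\cos(ry)+4\cos y+4\cos((1+r)y).
\]
The function $\theta_0(x)=F(x_1)e^{-\varepsilon|x|^2}$ satisfies
$\theta_0(0)=\|\theta_0\|_\infty=16$. Its Fourier transform is a finite sum of
Gaussians that concentrate as $\varepsilon\to0$, so
\[
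(\A\theta_0)(0)\longrightarrow-2m(r)+4m(1)+4m(1+r).
\]
As $\lambda\downarrow1$, the last two terms stay bounded, while
$m(r)\ge2^{-\beta}r^{\gamma-\beta}\to\infty$. Hence $(\A\theta_0)(0)<0$ if
$\lambda$ is close to $1$ and $\varepsilon$ is then taken small. The smooth
decaying solution $\theta=e^{-\nu t\A}\theta_0$ therefore has
$\|\theta(t)\|_\infty>\|\theta_0\|_\infty$ for small $t>0$.

Together with Theorem \ref{thm1}, this shows that for $\nu,\gamma>0$ the
$L^\infty$ estimate holds with $C=0$ for every $\lambda>1$ if and only if
$\beta\le\gamma$.

\end{document}
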